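\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\WH}{\mathsf{WH}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\res}{\mathbin{\upharpoonright}}

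\title{On projective norms and the twelfth Delfino problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Woodin conjectured that projective determinacy holds if all projective sets are
Lebesgue measurable, have the Baire property and can be projectively
uniformized. Steel refuted this. We show that one further consequence of
determinacy, a statement about norms, closes the gap level by level. Under
Woodin's hypothesis, every $\bP^1_k$ set with a $\bP^1_k$-norm is $\bS^1_k$ if
and only if $k$ is even and $\bP^1_k$-determinacy holds. We also show that,
under the same hypothesis, the prewellordering property for a single class
$\bP^1_m$ with $m\geq4$ yields the sharp for a proper class of strong cardinals.
\end{abstract}

\section{Introduction}

Under projective determinacy, $\PD$, norms alternate between the two sides of
the projective hierarchy. If $k$ is odd, every $\bP^1_k$ set carries a
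$\bP^1_k$-norm. If $k$ is even, only the obvious ones do:
\[
 (\NN_k)\qquad
 \text{every $\bP^1_k$ set which carries a $\bP^1_k$-norm is $\bS^1_k$.}
\]
Also, $\PD$ implies the following statement, which we call \emph{Woodin's
hypothesis}:
\[
 (\WH)\qquad
 \begin{array}{l}
 \text{all projective sets are Lebesgue measurable and have the Baire}\\
 \text{property, and every projective relation has a projective uniformization.}
 \end{array}
\]
The twelfth Victoria Delfino problem asks whether $\PD$ follows from its
consequences, and specifically from $\WH$; see \cite{Woodin,CL}. Steel showed
that it does not. His model needs only infinitely many strong cardinals in
consistency strength, and Hauser and Schindler \cite{HS} proved a matching lower
bound. We show that periodicity, in the form $\NN_k$, is exactly what is missing.

\begin{theorem}\label{thm:main}
Assume $\ZFC+\WH$ and let $k\geq2$. Then $\NN_k$ holds if and only if $k$ is even
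and $\bP^1_k$-determinacy holds.
\end{theorem}

\begin{corollary}\label{cor:main}
Over $\ZFC$, $\PD$ is equivalent to the statement that $\WH$ holds and $\NN_k$
holds for infinitely many $k$.
\end{corollary}

The question belongs with the study of separation, reduction and uniformization
in the absence of determinacy. Hoffelner has shown that forcing over $L$ can
violate the determinacy pattern, for instance by making the graphs of all total
$\bP^1_3$-functions $\bS^1_3$ \cite{Hgraphs}. It can also imitate the pattern,
since $\bP^1_m$-uniformization can be forced over $L$ for any given $m\geq3$
\cite{Hglobal}. Local variants of the Delfino problem are treated in
\cite{HM,Hpi}. One would like to know where this freedom ends. The closest
earlier answer is Steel's theorem that $\WH$ and $\bS^1_3$-separation imply
$\bD^1_2$-determinacy \cite[\S7]{CMIP}. It rests on the $\Sigma^1_3$-correctness
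of the core model and is specific to the third level. Our proof uses no
correctness theorem for the core model, and so it works at all levels.

There is a stronger form of the problem, which we do not settle: does $\PD$
follow from $\WH$ and uniformization for all classes $\bP^1_{2i+1}$? That
hypothesis excludes norms on \emph{complete} $\bP^1_{2i}$ sets, whereas
Corollary~\ref{cor:main} excludes them on all $\bP^1_{2i}$ sets which are not
$\bS^1_{2i}$. From the prewellordering property alone we obtain a partial result.
An \emph{$n$-closed grenade over $x$} is an $\omega_1$-iterable active
$x$-premouse $M$ such that, for $\mu$ the critical point of its top extender,
$M|\mu$ is closed under $M_n^\#$ and has a proper class of strong cardinals. For
$n=0$ this is Schindler's ``zero hand-grenade'' \cite{Sch}, relativized to $x$.

\begin{theorem}\label{thm:pwo}
Assume $\ZFC+\WH$ and $\bP^1_{n+1}$-determinacy. If $\bP^1_m$ has the
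prewellordering property for some $m\geq n+4$, then there is an $n$-closed
grenade over every real.
\end{theorem}

The determinacy assumption is automatic for $n=0$. So at the large cardinal level
of Steel's model, $\WH$ excludes the prewellordering property for every
$\bP^1_m$ with $m\geq4$, however the model was obtained. By Steel's theorem, $\WH$
and the prewellordering property for $\bP^1_3$ and $\bP^1_5$ give $1$-closed
grenades over all reals.

The proofs run through Steel's inductive definition of the core model $K$
\cite[\S6]{CMIP}. A premouse is good at a cardinal $\beta$ of $K$ if it passes
iterability tests against all premice which are good at the smaller cardinals.
Each strong cardinal of $K$ can add a real quantifier to this definition. This is
why $K$ need not be projective, and it is what makes Steel's model possible; see
\cite{Hauser,HS}. The main point here is that the good premice at $\beta$ carry a
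norm, given by comparison, which is no more complicated than the tests. Thus
$\NN_k$ removes each new quantifier as soon as it appears, and $K$ stays
projective up to a singular cardinal. This contradicts weak covering. At
$\beta=\omega$ the norm is the mouse order, whose use as a $\Pi^1_2$-norm goes
back to Hjorth \cite{Hjorth}. The generically correct models of
Section~\ref{sec:base} are due to Woodin \cite{Woodin}. The reflection in
Lemma~\ref{lem:lift} is in the spirit of the arguments by which mice recognize
their own extender sequences; cf.\ \cite{SILE}.

\section{Preliminary considerations}

A norm $\varphi$ on $P\subseteq\Real$ is a \emph{$\bP^1_k$-norm} if there are
relations $\leq_\Pi$ in $\bP^1_k$ and $\leq_\Sigma$ in $\bS^1_k$ such that for all
$y\in P$ and all $x$,
\[
 x\in P\wedge\varphi(x)\leq\varphi(y)\iff x\leq_\Pi y\iff x\leq_\Sigma y .
\]
We use the theorem of Martin and Harrington for $n=0$, and of Neeman and Woodin
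for $n>0$, that $\bP^1_{n+1}$-determinacy is equivalent to the existence of an
$\omega_1$-iterable $M_n^\#(x)$ for all reals $x$ \cite{MSW}. Here
$M_0^\#(x)=x^\#$.

\begin{lemma}\label{lem:det}
Assume $\bP^1_k$-determinacy. Then $\NN_k$ holds if and only if $k$ is even.
\end{lemma}

\begin{proof}
By the first periodicity theorem \cite[6B]{Mosch}, the prewellordering property
holds for $\bP^1_k$ if $k$ is odd. If $k$ is even, it holds for $\bS^1_k$ and
therefore fails for $\bP^1_k$. This settles the odd case. By the determinacy
transfer theorem \cite{MSW}, Boolean combinations of $\bP^1_k$ sets are
determined. So by Wadge's lemma a $\bP^1_k$ set which is not $\bS^1_k$ is
complete, and a norm on it pulls back to all $\bP^1_k$ sets. This settles the even
case.
\end{proof}

The next lemma is used only for Theorem~\ref{thm:pwo}. It is a choiceless relative
of Martin's theorem on wellordered unions, and its proof is the usual recursion
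theorem argument for norms.

\begin{lemma}\label{lem:unions}
Suppose that $\bP^1_m$ has the prewellordering property. Let $\leq$ be a
prewellorder of $P\subseteq\Real$, and let $B_q\subseteq\Real$ for $q\in P$ be such
that $q\leq q'$ implies $B_q\subseteq B_{q'}$. If both relations
``$q\in P\wedge x\in B_q$'' and ``$q\in P\wedge x\notin B_q$'' are $\bS^1_m$, then
$A=\bigcup_{q\in P}B_q$ is $\bD^1_m$.
\end{lemma}

\begin{proof}
Put $x\mathrel{E}y$ if $x\in B_q$ and $y\notin B_q$ for some $q\in P$. This
relation is $\bS^1_m$. It is wellfounded, since $x$ enters the union before $y$
does. Let $U\subseteq\Real^3$ be universal for the $\bP^1_m$ subsets of $\Real^2$,
with a $\bP^1_m$-norm $\varphi$. The relation
\[
 u<^*v\iff u\in U\wedge\bigl(v\notin U\vee\varphi(u)<\varphi(v)\bigr)
\]
is $\bP^1_m$. So there is $e$ such that for all $y$,
\[
 (e,e,y)\in U\iff\forall x\,\bigl(x\mathrel{E}y\rightarrow(e,e,x)<^*(e,e,y)\bigr).
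\]
If $y$ were $E$-minimal with $(e,e,y)\notin U$, the right side would hold. Hence
$\psi(y)=\varphi(e,e,y)$ is defined for all $y$, it induces a $\bD^1_m$
prewellorder, and $x\mathrel{E}y$ implies $\psi(x)<\psi(y)$. If $A\neq\Real$,
choose $y_0\notin A$ with $\psi(y_0)$ least. Since $x\mathrel{E}y_0$ for every
$x\in A$, we have $A=\{x\mid\psi(x)<\psi(y_0)\}$.
\end{proof}

We need two known consequences of $\WH$. Every real has a sharp \cite{Woodin}.
And by the theorem of Shelah and Raisonnier \cite{Rais}, measurability gives:
\begin{equation}\label{eq:thin}
 \text{a set of reals with a projective wellorder is countable.}
\end{equation}
Both theorems are consequences of the following statement.

\begin{proposition}\label{prop:step}
Assume $\WH$. Suppose that $M_n^\#(x)$ exists for all reals $x$, but
$M_{n+1}^\#(x_0)$ does not exist.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\NN_k$ fails for every $k\geq n+2$.
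\item If $\bP^1_m$ has the prewellordering property for some $m\geq n+4$, then
there is an $n$-closed grenade over $x_0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:pwo}]
Assume $\WH$ and $\NN_k$. Starting from sharps and applying (a) for
$n=0,\dots,k-2$, we get $M_{k-1}^\#(x)$ for all $x$, hence $\bP^1_k$-determinacy.
Lemma~\ref{lem:det} gives the rest of Theorem~\ref{thm:main}.

For Theorem~\ref{thm:pwo}, fix $x_0$. If $M_{n+1}^\#(x_0)$ exists, then it is
closed under $M_n^\#$ below its least Woodin cardinal, and it has a measurable
limit of strong cardinals there. So one of its initial segments is an $n$-closed
grenade. Otherwise (b) applies.
\end{proof}

For the rest of the paper we assume the hypotheses of
Proposition~\ref{prop:step}.

\section{The base model and core model machinery}\label{sec:base}

Premice are $x_0$-premice in the sense of \cite{FSIT,Outline} unless stated
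otherwise. We write $M|\alpha$ for the initial segment of height $\alpha$, and
$M(\cT)$ for the common part model of a tree $\cT$ of limit length. Countable
structures are identified with their codes.

A premouse is \emph{suitable} if it is passive and $(n+1)$-small and satisfies
$\ZFC^-$ together with ``there is a largest cardinal and no Woodin cardinal''. For
a passive premouse $a$ of limit height $\delta$, let $\cQ(a)$ be the first level
of $M_n(a)$, if there is one, over which a failure of the Woodinness of $\delta$
or a new bounded subset of $\delta$ is definable. We use the following standard
facts.

\begin{fact}\label{fact:mice}
\begin{enumerate}[label=\textup{(\roman*)}]
\item A transitive model of $\ZFC^-$ which is closed under $M_n^\#$ is
$\bS^1_{n+2}$-correct. Closure under $M_n^\#$ passes to set-generic extensions and
to collapses of elementary submodels \textup{\cite[\S1]{MSW}}.
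\item There is a $\bP^1_{n+1}$ set $\cS$ of pairs such that, whenever $\cQ(a)$
exists, $(a,\cQ)\in\cS$ if and only if $\cQ=\cQ(a)$. It is defined by
$\Pi^1_{n+1}$-iterability; see \textup{\cite[\S\S1--2]{Steel95}} and
\textup{\cite[\S2]{MSW}}.
\item Let $\cT$ be a normal tree of limit length on a phalanx of suitable premice.
If $b$ is a cofinal branch and $M_b^{\cT}$ is iterable, then $\cQ(M(\cT))$ exists
and is an initial segment of $M_b^{\cT}$. At most one cofinal branch has this
initial segment \textup{\cite[\S6]{Outline}}.
\item Let $M$ be an iterable premouse and $\beta$ an uncountable cardinal of $M$.
If $H$ is sound, $\rho_\omega(H)=\beta$, and $H$ embeds elementarily into a level
of $M$ by a map which is the identity on $\beta$, then $H\trianglelefteq M$. If $M$
is passive, then $M|\beta\prec_{\Sigma_1}M$. Both are instances of condensation
\textup{\cite[\S5]{Outline}}.
\end{enumerate}
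\end{fact}

The next fact collects the core model theory we need, relativized to the operator
$M_n^\#$. The relativization is the usual one from the core model induction; see
\cite{Steel02}, \cite[\S1]{SteelPFA} and \cite[\S3]{MSW}. ``Thick'' means
$A_0$-thick in the sense of \cite{CMIP}.

\begin{fact}\label{fact:K}
Work in a model of $\ZFC$ without $M_{n+1}^\#(x_0)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{\cite{JS}} Suppose the model is closed under $M_n^\#$, and $a$ is a
self-wellordered transitive set containing $x_0$. Then the core model $K(a)$
exists. It is iterable, closed under $M_n^\#$, unchanged by set forcing, and it
computes the successors of singular cardinals above $a$ correctly.
\end{enumerate}
Now suppose instead that $\Omega$ is measurable and $V_\Omega$ is closed under
$M_n^\#$. Let $K$ be the core model over $x_0$ of height $\Omega$.
\begin{enumerate}[label=\textup{(\roman*)},start=2]
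\item $K$ is unchanged by forcing in $V_\Omega$ \textup{\cite[\S5]{CMIP}}. It
computes the successors of countably closed singular cardinals below $\Omega$
correctly \textup{\cite{MSS}}. No mouse of height at most $\omega_2$ iterates past
$K|\omega_2$ \textup{\cite{SS}}.
\item \textup{\cite[\S\S3--5]{CMIP}} For every cardinal $\alpha<\Omega$ there is an
$(n+1)$-small weasel $W$ of height $\Omega$ with the following properties.
\begin{itemize}
\item $W$ agrees with $K$ below $\alpha$, is closed under $M_n^\#$, and has no
Woodin cardinal.
\item $W$ is iterable, for countable stacks of normal trees, by the strategy guided
by the structures $\cQ(M(\cT))$. Moreover $\cQ(a)$ exists for every proper initial
segment $a$, of limit height below $\Omega$, of an iterate of $W$.
\item $\Omega$ is thick in $W$, and every element of $K|\alpha$ is definable in $W$
from ordinals in any given thick class.
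\end{itemize}
Finite intersections of thick classes are thick. If $i\colon W\to P$ is a
nondropping branch embedding with $i``\Omega\subseteq\Omega$, then its fixed points
form a thick class, and $P$ computes $\xi^+$ correctly for stationarily many
$\xi<\Omega$.
\end{enumerate}
\end{fact}

We now pass to a model which is correct about the reals and in which $\omega_1$ is
a successor cardinal of $K$.

\begin{lemma}\label{lem:base}
Let $j<\omega$ be sufficiently large. There are a transitive model $\cV$ of $\ZFC$
containing $x_0$, and a filter $h$ which is $\Col(\omega,\omega_3^{\cV})$-generic
over $\cV$, such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\cV$ and $\cV[h]$ are $\bS^1_j$-correct;
\item $\cV$ has a measurable cardinal $\Omega$, $V_\Omega^{\cV}$ is closed under
$M_n^\#$, and $\cV$ has no $M_{n+1}^\#(x_0)$;
\item $\omega_1^{\cV}=\lambda^{+K}$ for a cardinal $\lambda$ of $K=K^{\cV}$.
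\end{enumerate}
\end{lemma}

\begin{proof}
By uniformization there is a total projective function $f$ such that every Turing
ideal closed under $f$ is $\bS^1_j$-correct. Let $\alpha,\alpha'<\omega_1$ and let
$\tau$ be a nice $\Col(\omega,\alpha)\times\Col(\omega,\alpha')$-name for a real.
Let $F(\alpha,\alpha',\tau)$ be the set of all $(p,i,l)$ such that
$f(\tau^g)(i)=l$ for comeager many $g$ extending $p$. By the Baire property,
$F(\alpha,\alpha',\tau)$ is a name whose value is $f(\tau^g)$ for comeager many
$g$.

Let $N=L_{\omega_1}[B]$, where $B$ is a projective predicate coding $x_0$, $F$ and
the operator $M_n^\#$. The levels of $N$ are projective in the codes. By
\eqref{eq:thin}, each countable ordinal has only countably many subsets in $N$.
Hence $N\models\ZFC$. Each of the above forcings has countably many nice names in
$N$, so $N[g]$ is closed under $f$, and thus $\bS^1_j$-correct, for comeager many
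$g$. In particular $N$ is $\bS^1_j$-correct. Since $M_n^\#$ is total, the existence
of $M_{n+1}^\#(x_0)$ is a projective statement, so it fails in $N$.

In $N$ let $\lambda=\beth_{\omega_1}$, and let $a$ code $H_\theta$ together with a
wellorder, where $\theta=(2^{\lambda^{+3}})^+$. We claim that $K(a)^N$ has a
measurable cardinal. Otherwise let $\nu$ be a singular cardinal of $N$ above $a$.
Then $\nu$ is a cutpoint of $K(a)$. The iterable sound premice which extend
$K(a)|\nu$, have $\nu$ as a cutpoint and project to $\nu$ are wellordered by
$\lhd$, and they form a projective set. By \eqref{eq:thin} this set is countable.
By weak covering it is uncountable in a correct extension of $N$ by
$\Col(\omega,\nu)$. This is a contradiction.

So let $\Omega$ be measurable in $N^*=K(a)^N$. The models $N^*$ and $N$ have the
same $H_\theta$. Choose $g\times h$ generic for
$\Col(\omega,\lambda)\times\Col(\omega,\lambda^{+3})$ so that $N[g]$ and $N[g][h]$
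are correct, and put $\cV=N^*[g]$. Then $\cV$ and $\cV[h]$ have the same reals as
$N[g]$ and $N[g][h]$. This gives (1) and (2). Clause (3) follows from
Fact~\ref{fact:K}(ii) in $N^*$.
\end{proof}

Only finitely many projective statements will be transferred between $V$, $\cV$ and
$\cV[h]$. Among them are $\NN_k$, the prewellordering property for $\bP^1_m$, and
instances of \eqref{eq:thin}. We fix $j$ large enough for all of them.

\section{The test operator and good premice}\label{sec:good}

We work in $\cV$. The results up to Proposition~\ref{prop:good} hold equally in
$\cV[h]$. Fix $W$ as in Fact~\ref{fact:K}(iii) for $\alpha=\omega_4^{\cV}$. Let $C$
be the set of infinite cardinals of $K$ which are at most $\lambda$. All of them are
countable.

For $\beta\in C$, a \emph{$\beta$-premouse} is a countable suitable premouse $Q$
such that $Q|\beta=K|\beta$ and $\beta$ is a cardinal of $Q$. A \emph{tree on
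$(R,Q,\beta)$} is a normal tree on this phalanx. Thus it starts from $Q$, it uses
only extenders of length greater than $\beta$, and it applies those with critical
point below $\beta$ to $R$.

A countable putative tree $\cT$ is \emph{guided} if for each limit $\xi$ below its
length there is $\cQ\trianglelefteq M_\xi^{\cT}$ with
$(M(\cT\res\xi),\cQ)\in\cS$. It is \emph{bad} if it is guided and one of the
following holds:
\begin{itemize}
\item $\cT$ has an illfounded last model;
\item $\cT$ has limit length, and there is $\cQ$ with $(M(\cT),\cQ)\in\cS$ which is
not an initial segment of $M_b^{\cT}$ for any cofinal branch $b$.
\end{itemize}
Both notions are $\bS^1_{n+2}$. By Fact~\ref{fact:mice}(ii) and (iii), a guided tree
which is being copied onto an iterable premouse follows the pullback strategy, and
it is not bad.

\begin{definition}\label{def:good}
We define sets $G_\beta$ by recursion on $\beta\in C$. A \emph{$\beta$-tester} is a
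$\beta$-premouse $R$ which is a proper initial segment of a $\beta$-premouse $R^+$
such that $R^+\in G_\gamma$ for all $\gamma\in C\cap\beta$. The set $G_\beta$ of
\emph{good} $\beta$-premice consists of those $Q$ for which there is no
$\beta$-tester $R$ with a bad tree on $(R,Q,\beta)$.
\end{definition}

\begin{definition}\label{def:order}
For $\beta$-premice $Q,Q'$ write $Q'\preceq_\beta Q$ if there are a $\beta$-tester
$R$, a guided tree on $(R,Q,\beta)$ with a wellfounded last model $P$, and an
elementary map from $Q'$ to some $P'\trianglelefteq P$ which is the identity on
$\beta$. Write $Q'\prec_\beta Q$ if this is possible with $P'\neq P$.

A \emph{$\beta$-realization} of $Q$ consists of a finite stack of normal trees on
$W$, of length below $\Omega$ and played by the strategy of $W$, which uses only
extenders of length greater than $\beta$, together with an elementary map from $Q$
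to an initial segment of the last model which is the identity on $\beta$. A round of
the stack may begin by passing to a suitable initial segment of height greater than
$\beta$.
\end{definition}

For $\beta=\omega$ the testers are never used, and $\preceq_\omega$ is the mouse
order. The first lemma shows that goodness is inherited along $\preceq_\beta$. Its
point is that, after reflecting inside $W$, every tester fits into a level of
$W|\beta$. Trees on phalanxes then become ordinary iterations of $W$.

\begin{lemma}\label{lem:lift}
Let $\beta\in C$. Suppose that, for each $\gamma\in C\cap\beta$, every
$\beta$-premouse in $G_\gamma$ has a $\gamma$-realization which uses only extenders
of length greater than $\beta$. Let $Q_0$ have a $\beta$-realization.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $Q_0\succeq_\beta Q_1\succeq_\beta\dots\succeq_\beta Q_r$ with $r\geq0$,
then $Q_r\in G_\beta$.
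\item There is no infinite sequence $Q_0\succeq_\beta Q_1\succeq_\beta\cdots$ with
$Q_{i+1}\prec_\beta Q_i$ for infinitely many $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A counterexample consists of the following data:
\begin{itemize}
\item the premice $Q_i$ and a $\beta$-realization of $Q_0$;
\item the testers $R_i\lhd R_i^+$, trees $\cT_i$ and maps $\sigma_i$ which witness
$Q_{i+1}\preceq_\beta Q_i$;
\item in case (1), a further tester $R_r\lhd R_r^+$ and a bad tree $\cT_r$ on
$(R_r,Q_r,\beta)$;
\item for each $i$ and each cardinal $\kappa<\beta$ of $W$, a $\kappa$-realization of
$R_i^+$ with all lengths greater than $\beta$.
\end{itemize}
Choose a successor cardinal $\theta$ of $W$ so large that all the realizations have
size at most $\theta$ and are based on $W|\theta$. Let $\Phi(W|\theta,\beta)$ say that
there are countable data of this form, with all trees guided. We no longer ask that
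$R_i^+$ be good, only that it have the listed realizations. Then $\Phi$ is
$\bS^1_{n+2}$ in a code for $W|\theta$, and it holds after collapsing $\theta$. By
Fact~\ref{fact:mice}(i) it holds in $W^{\Col(\omega,\theta)}$.

Working in $W$, take a countable transitive $H$ and an elementary
$\pi\colon H\to W|\eta$, where $\eta$ is a large successor cardinal of $W$, with
$\pi(\bar W,\bar\beta)=(W|\theta,\beta)$. Then $\Phi(\bar W,\bar\beta)$ holds in a
generic extension of $H$ which lies in $W$, and this extension is
$\bS^1_{n+2}$-correct. From now on $Q_i,R_i,R_i^+,\cT_i,\sigma_i$ denote witnesses
for $\Phi(\bar W,\bar\beta)$ which are countable in $W$.

\emph{Step 1: the first premouse.} Copy the realization of $Q_0$ to $W|\theta$ by
$\pi$. The copy uses only extenders of length greater than $\beta$. We obtain an
initial segment $Q_0^*$ of an iterate of $W$ and an elementary map
$\pi_0\colon Q_0\to Q_0^*$ such that, for $i=0$,
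\begin{equation}\label{eq:inv}
 \begin{array}{l}
 Q_i^*|\beta=W|\beta,\quad\beta\text{ is a cardinal of }Q_i^*,\\
 \pi_i\text{ agrees with }\pi\text{ on }\bar W|\bar\beta,\quad
 \pi_i(\bar\beta)\geq\beta .
 \end{array}
\end{equation}

\emph{Step 2: the testers.} Let $R\lhd R^+$ be one of the testers and let
$\kappa<\bar\beta$ be an uncountable cardinal of $\bar W$. We claim that there are
$S\lhd W|\beta$ and an elementary $\tau\colon R\to S$ such that
\begin{equation}\label{eq:tau}
 \tau(X)\cap[\pi(\kappa)]^{<\omega}=\pi(X)
 \quad\text{for all }X\subseteq[\kappa]^{<\omega}\text{ in }\bar W .
\end{equation}
Copy the $\kappa$-realization of $R^+$ by $\pi$. This gives an elementary
$\sigma\colon R^+\to S^+$, where $S^+$ is iterable, agrees with $W$ below $\beta$ and
has $\beta$ as a cardinal. The map $\sigma$ satisfies \eqref{eq:tau}, because the
realization is the identity on $\kappa$.

The restriction of $\pi$ to the sets $X$ in \eqref{eq:tau} is countable in $W$, so it
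belongs to $W|\pi(\kappa)^{+W}$ and hence to $W|\beta$. So does $R$. Therefore $S^+$
contains the tree of finite attempts to build an elementary map from $R$ to
$\sigma(R)$ satisfying \eqref{eq:tau}. This tree is illfounded, so it has a branch in
$S^+$. The claim follows from $W|\beta\prec_{\Sigma_1}S^+$.

\emph{Step 3: lifting the trees.} Given $\pi_i\colon Q_i\to Q_i^*$ satisfying
\eqref{eq:inv}, we lift $\cT_i$ to an ordinary normal tree on $Q_i^*$. Each model of
$\cT_i$ is embedded into an initial segment of the corresponding lifted model.
Extenders with critical point at least $\bar\beta$ are treated as in the usual copying
construction.

Suppose that $E$ has critical point $\kappa<\bar\beta$, so that $\cT_i$ applies it to
$R_i$. Its image $\hat E$ has critical point $\pi(\kappa)<\beta$ and length greater
than $\beta$. It is total on $Q_i^*$, and normality applies it to $Q_i^*$. Take
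$S\lhd Q_i^*$ and $\tau$ as in Step~2 for $R_i$ and $\kappa$, and map
$\Ult(R_i,E)$ to $i_{\hat E}(S)$ by
\[
 [a,f]\longmapsto i_{\hat E}(\tau(f))(\hat a),
\]
where $\hat a$ is the image of $a$ under the current copy map. By \eqref{eq:tau} and
\L o\'s's theorem this map is elementary. On $\Ult(R_i,E)|i_E(\kappa)$ it is the map
of the ordinary shift lemma, again by \eqref{eq:tau}. So the usual agreement between
the copy maps is maintained. At limit stages $\cT_i$ follows the pullback of the
strategy, since it is guided.

In particular $\cT_i$ is not bad, which contradicts the failure of (1) when $i=r$. If
$\sigma_i$ is defined, let $\pi_{i+1}$ be its composition with the last copy map, and
let $Q_{i+1}^*$ be the target of $\pi_{i+1}$. Then \eqref{eq:inv} holds for $i+1$. If
the step is strict, then $Q_{i+1}^*$ is a proper initial segment of the last model of
the lifted tree. So a failure of (2) gives a stack on $W$, played by the strategy, with
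infinitely many drops. This is impossible.
\end{proof}

Next we compare good premice. The weasel $W$ takes part as a third side in order to
supply the $\cQ$-structures.

\begin{lemma}\label{lem:comp}
Let $\beta\in C$. Suppose that, for each $\gamma\in C\cap\beta$, every
$\gamma$-premouse with a $\gamma$-realization is in $G_\gamma$. Let
$Q_1,Q_2\in G_\beta$, possibly equal. Coiterate
\[
 W,\qquad(W,Q_1,\beta),\qquad(W,Q_2,\beta)
\]
by least disagreement, until one of the current models $P_0,P_1,P_2$ is an initial
segment of the other two. This happens at a stage below $\Omega$. If $P$ is the
shortest model, then $P\neq P_0$, and whenever $P_l=P$ the main branch on side $l$
starts at $Q_l$ and does not drop.
\end{lemma}

\begin{proof}
We first check that the coiteration can be continued below $\Omega$. At a limit stage
the common part $a$ is either the common part model of the tree on $W$ or a proper
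initial segment of its last model. So $\cQ(a)$ exists. On the two other sides we choose
the branch determined by $\cQ(a)$.

Suppose that on side $l$ there is no such branch, or that an illfounded model appears.
Regard the tree as a tree on $(W|\theta,Q_l,\beta)$ for a large successor cardinal
$\theta$ of $W$, and take a countable elementary hull. Let $R$ and $R^+$ be the collapses
of $W|\theta$ and $W|\theta^{+W}$. The uncollapsing map is a $\gamma$-realization of
$R^+$ for each $\gamma<\beta$, so $R$ is a $\beta$-tester. The collapsed tree is guided.
It is bad, because a branch for its $\cQ$-structure would be unique and would therefore
belong to the collapsed hull. This contradicts $Q_l\in G_\beta$.

We use the following observation from the comparison lemma. It is impossible that the
three main branches use pairwise compatible extenders. By the initial segment condition
these would be equal, and so they would have been used at one stage on all three sides.

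Call a side \emph{stable} if its main branch starts at $W$, does not drop, and maps
$\Omega$ into $\Omega$. Not all sides are stable. Otherwise the last models are equal,
and the three branch embeddings agree on a thick class, hence on $K|\beta$. The one on
side $1$ has a critical point $\kappa<\beta$. As
$\mathcal P(\kappa)^W\subseteq K|\beta$, the first extenders of the three branches are
compatible.

Suppose the coiteration has length $\Omega$. Cofinal wellfounded branches exist because
$\Omega$ is measurable. On an unstable side, a tail of the main branch sends some ordinal
to $\Omega$. Its last model therefore computes $\xi^+$ incorrectly for a club of
$\xi<\Omega$. The last models agree below $\Omega$, so by Fact~\ref{fact:K}(iii) no side
is stable. But then the usual termination argument gives compatible extenders on the three
branches.

So the coiteration stops below $\Omega$. The height of $P$ is less than $\Omega$, since
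otherwise all sides are stable. If $P_0=P_1=P_2$, then side $0$ drops, so $P$ is not
sound, so all sides drop. The first extenders after the last drops are then compatible.
Hence $P$ is a proper initial segment of one of the models, and it is sound. A side ending
in $P$ therefore does not drop. Since $P$ has height less than $\Omega$, its main branch
does not start at $W$.
\end{proof}

\begin{proposition}\label{prop:good}
Let $\beta\in C$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A $\beta$-premouse is in $G_\beta$ if and only if it has a $\beta$-realization. The
realization can be taken to consist of one normal tree.
\item If $Q\in G_\beta$ and $Q'\preceq_\beta Q$, then $Q'\in G_\beta$.
\item On $G_\beta$ the relation $\preceq_\beta$ is a prewellorder with strict part
$\prec_\beta$. It has no largest element.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $\beta$. The hypothesis of Lemma~\ref{lem:comp} holds at $\beta$
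and below by (1) for smaller cardinals. If $\gamma<\beta$ and $R^+\in G_\gamma$ is a
$\beta$-premouse, apply that lemma at $\gamma$ with $Q_1=Q_2=R^+$. As $R^+$ agrees with $W$
through $\beta$, this gives a $\gamma$-realization with all lengths greater than $\beta$. So
the hypothesis of Lemma~\ref{lem:lift} holds too.

Clause (1) now follows from Lemma~\ref{lem:comp} with $Q_1=Q_2$ and
Lemma~\ref{lem:lift}(1) with $r=0$. Clause (2) is Lemma~\ref{lem:lift}(1) with $r=1$.

For (3), compare $Q_1,Q_2\in G_\beta$ and take a countable hull of the comparison, as in
the proof of Lemma~\ref{lem:comp}. We get $Q_1\prec_\beta Q_2$, or $Q_2\prec_\beta Q_1$, or
both $Q_1\preceq_\beta Q_2$ and $Q_2\preceq_\beta Q_1$. By Lemma~\ref{lem:lift}(2), no
$\preceq_\beta$-cycle in $G_\beta$ contains a strict step. So $Q'\preceq_\beta Q$ holds
exactly when $Q\prec_\beta Q'$ fails, and $\preceq_\beta$ is transitive. Wellfoundedness is
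Lemma~\ref{lem:lift}(2) again.

Finally $P\neq P_0$ in the comparison of $Q_1$ with itself. In the hull, the collapse of
$W|\theta$ is a good $\beta$-premouse $R$, and an iterate of $R$ has an image of $Q_1$ as a
proper initial segment. If $R\preceq_\beta Q_1$, then repeating these two steps and lifting
them as in Lemma~\ref{lem:lift} gives infinitely many drops; the steps on $R$ lift by
ordinary copying. So $Q_1\prec_\beta R$.
\end{proof}

\begin{lemma}\label{lem:notproj}
In $\cV$, the set $G_\lambda$ is not $\bP^1_l$ for any $l$ which is small relative to $j$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of all $M$ such that $K|\lambda\trianglelefteq M\lhd Q$ for some
$Q\in G_\lambda$ and $\rho_\omega(M)=\lambda$. We show that $Z$ is the set of levels of
$K|\lambda^{+K}$ which project to $\lambda$.

Each such level is countable. It is therefore an initial segment of the collapse of a
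countable hull of a suitable level of $W$, and this collapse is in $G_\lambda$. Conversely,
let $M\lhd Q$ be as above, and realize $Q$ by a normal tree $\cU$ on $W$. By
Fact~\ref{fact:mice}(iv), $M$ is an initial segment of the last model of $\cU$. If $\cU$ is
nontrivial, the length of its first extender is a cardinal of that model greater than
$\lambda$, so it is greater than the height of $M$. Hence $M\lhd W$, and so $M\lhd K$.

Thus $Z$ is wellordered by $\lhd$ in type $\lambda^{+K}=\omega_1$. Fix an enumeration of
$\lambda$. Each $M\in Z$ is sound, so it is determined by a real, namely the theory of
$\lambda$ and the standard parameters in $M$. If $G_\lambda$ were $\bP^1_l$, these reals
would form an uncountable set with a $\bS^1_{l+2}$ wellorder. This contradicts
\eqref{eq:thin} and the correctness of $\cV$.
\end{proof}

\section{The witnessing norms}\label{sec:norms}

We now show that the first set $G_\beta$ which is not $\bS^1_k$ witnesses the failure of
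$\NN_k$.

\begin{lemma}\label{lem:norm}
Let $k\geq n+2$ and $\beta\in C$. If $G_\gamma$ is $\bS^1_k$ for every
$\gamma\in C\cap\beta$, then $G_\beta$ is $\bP^1_k$ and carries a $\bP^1_k$-norm.
\end{lemma}

\begin{proof}
The class $\bS^1_k$ is closed under countable intersections, so the set of $\beta$-testers is
$\bS^1_k$. Guided trees and bad trees are $\bS^1_{n+2}$. Hence $G_\beta$ is $\bP^1_k$, and
the relations $\preceq_\beta$ and $\prec_\beta$ are $\bS^1_k$. Let $\varphi$ be the rank
function of $\preceq_\beta$ on $G_\beta$. By Proposition~\ref{prop:good}, for $Q\in G_\beta$
and every $Q'$,
\[
 Q'\in G_\beta\wedge\varphi(Q')\leq\varphi(Q)
 \iff Q'\preceq_\beta Q
 \iff Q'\in G_\beta\wedge\neg(Q\prec_\beta Q').
\]
The middle statement is $\bS^1_k$ and the last one is $\bP^1_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}(a)]
Suppose that $\NN_k$ holds for some $k\geq n+2$. Then it holds in $\cV$. By
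Lemma~\ref{lem:norm} and induction on $\beta$, every $G_\beta$ with $\beta\in C$ is
$\bD^1_k$ in $\cV$. No uniformity is needed, since $C$ is countable and real parameters are
allowed. For $\beta=\lambda$ this contradicts Lemma~\ref{lem:notproj}.
\end{proof}

\section{Combining with the prewellordering property}\label{sec:pwo}

It remains to prove Proposition~\ref{prop:step}(b). Suppose that $\bP^1_m$ has the
prewellordering property for some $m\geq n+4$, and that there is no $n$-closed grenade over
$x_0$. We again show that every $G_\beta$ is projective of a fixed level, now using
Lemma~\ref{lem:unions} in place of $\NN_k$. That lemma needs simple initial segments, so we
must be able to dispense with the testers.

For $\gamma$-premice write $Q'\sqsubseteq_\gamma Q$ if there are a guided normal tree on $Q$
itself, with all lengths greater than $\gamma$, and an elementary map from $Q'$ to an initial
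segment of its wellfounded last model which is the identity on $\gamma$. This relation is
$\bS^1_{n+2}$. If $Q\in G_\gamma$ and $Q'\sqsubseteq_\gamma Q$, then $Q'\in G_\gamma$. Indeed,
copying the tree extends a $\gamma$-realization of $Q$ to one of $Q'$.

\begin{lemma}\label{lem:plain}
Let $\delta=(\omega_2^{\cV})^{+K}$ and $R=K|\delta$. The following hold in $\cV[h]$ for each
$\gamma\in C$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $R\in G_\gamma$, and $Q\preceq_\omega R$ for every $Q\in G_\omega^{\cV}$.
\item If $Q\in G_\gamma$ and $Q\prec_\omega R$, then $Q\sqsubseteq_\gamma R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The premouse $R$ is countable in $\cV[h]$ and is a level of $W$. The second assertion
follows from the universality of $K|\omega_2^{\cV}$ in $\cV$.

(2) Compare $(W,Q,\gamma)$ with $W$, obtaining trees $\cT$ and $\cU$. By Lemma~\ref{lem:comp}
the main branch of $\cT$ starts at $Q$. Call a stage \emph{critical} if the current model $M$
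of $\cT$ lies on a nondropping branch starting at $W$, with embedding $i\colon W\to M$ of
critical point $\mu<\gamma$, and the least disagreement is at or above $i(\mu^{+K})$.

Since $Q$ and $W$ agree below $\mu^{+K}$, up to the first critical stage $\cT$ is also a normal
tree on $Q$. Corresponding models are equal, or they agree below the image of $\mu^{+K}$. We
claim that there is no critical stage.

Otherwise consider the first one, with $M$, $i$ and $\mu$ as above. The first extender on the
branch has critical point $\mu$, and it lies on an iterate of the iterable premouse $Q$. Also
$K|\mu$ is closed under $M_n^\#$. If $K|\mu$ had a proper class of strong cardinals, we would get
an $n$-closed grenade in $\cV[h]$. Its core would be iterable by the strategy guided by
$\cQ$-structures. This is a projective statement, so it would hold in $V$. Hence the strong
cardinals of $K|\mu$ are bounded below $\mu$. Put $c=i(\mu)$. By elementarity, all strong
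cardinals of $M|c$ are below $\mu$.

Every extender used on $\cT$ from now on has length greater than $c$. If its critical point is
below $c$, then that point is strong in $M|c$ by the initial segment condition. So it is below
$\gamma$, and the extender is applied to $W$. On the other hand, as no earlier stage was
critical, each extender on the branch to $M$ had its critical point at most the current image of
$\mu$. So all earlier extenders have their generators below $c$. An extender with critical point
at least $c$ is therefore applied to $M$ or to a later model. By induction, all later models of
$\cT$ lie on branches starting at $W$. This is a contradiction, and the claim is proved.

Thus $(\cT,\cU)$ is an ordinary coiteration of $Q$ with $W$. As long as $\cU$ uses only extenders
below the current image of $R$, it is a tree on $R$, because $\delta$ is a successor cardinal of
$W$. If that image were ever an initial segment of the current iterate of $Q$, a countable hull
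would give $R\preceq_\omega Q$. This contradicts $Q\prec_\omega R$. So $\cU$ is a tree on $R$, and
the last model of $\cT$ is an initial segment of its last model. The branch embedding of $\cT$ is
the identity on $\gamma$. Taking a countable hull, we get $Q\sqsubseteq_\gamma R$.
\end{proof}

Call a set $X$ of premice \emph{tame} if $\{x\mid\exists Q\in X\ \psi(Q,x)\}$ is $\bD^1_m$ for
every $\bS^1_{n+3}$ relation $\psi$. In particular, a tame set is $\bD^1_m$.

\begin{lemma}\label{lem:tame}
In $\cV$, $G_\beta$ is tame for every $\beta\in C$.
\end{lemma}

\begin{proof}
We argue by induction on $\beta$. Let $X$ be the set of suitable countable premice which belong to
$G_\gamma$ for all $\gamma\in C\cap\beta$.

\emph{Step 1: $X$ is tame.} This is clear for $\beta=\omega$, so let $\beta>\omega$. For
$Q\in G_\omega$, call a sequence $\langle R_\gamma\mid\gamma\in C\cap\beta\rangle$ a \emph{bound}
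for $Q$ if, for each $\gamma$,
\[
 R_\gamma\in G_\gamma\quad\text{and}\quad
 \forall Q'\in G_\gamma\,\bigl(Q'\prec_\omega Q\rightarrow Q'\sqsubseteq_\gamma R_\gamma\bigr).
\]
This is a $\bD^1_m$ condition, because each $G_\gamma$ is tame.

Every $Q\in G_\omega$ has a bound. To see this, fix $\bD^1_m$ codes for the sets $G_\gamma$ with
$\gamma<\beta$. That they satisfy the recursion of Definition~\ref{def:good} is a projective
statement, so they also define the sets $G_\gamma$ of $\cV[h]$. There the constant sequence with
value $K|\delta$ is a bound for $Q$, by Lemma~\ref{lem:plain}. By correctness, $Q$ has a bound in
$\cV$.

If $\langle R_\gamma\rangle$ is a bound for $Q$ and $Q'\prec_\omega Q$, then $Q'\in X$ if and only if
$Q'\sqsubseteq_\gamma R_\gamma$ for all $\gamma$. Given a $\bS^1_{n+3}$ relation $\psi$, put
\[
 B_Q=\{x\mid\exists Q'\in X\ (Q'\prec_\omega Q\wedge\psi(Q',x))\}.
\]
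Then $B_Q$ is $\bS^1_{n+3}$, uniformly in $Q$ and any bound for $Q$. Quantifying over bounds, we see
that both relations in Lemma~\ref{lem:unions} are $\bS^1_m$. The sets $B_Q$ increase along
$\preceq_\omega$. Since $X\subseteq G_\omega$ and $G_\omega$ has no largest element, their union is
$\{x\mid\exists Q'\in X\ \psi(Q',x)\}$. So this set is $\bD^1_m$.

\emph{Step 2: $G_\beta$ is tame.} The existence of a tester with a bad tree has the form
$\exists R^+\in X\ \psi$ with $\psi$ in $\bS^1_{n+2}$. So $G_\beta$ is $\bD^1_m$. Given a
$\bS^1_{n+3}$ relation $\psi$ and $Q\in G_\beta$, put
\[
 B_Q=\{x\mid\exists Q'\ (Q'\preceq_\beta Q\wedge\psi(Q',x))\}.
\]
The relation $x\in B_Q$ has the form $\exists R^+\in X\ \psi'$ with $\psi'$ in $\bS^1_{n+3}$, so it is
$\bD^1_m$. By Proposition~\ref{prop:good}, the sets $B_Q$ increase along the prewellorder
$\preceq_\beta$, and their union is $\{x\mid\exists Q\in G_\beta\ \psi(Q,x)\}$. Lemma~\ref{lem:unions}
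shows that this set is $\bD^1_m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}(b)]
If there were no $n$-closed grenade over $x_0$, then $G_\lambda$ would be $\bD^1_m$ in $\cV$ by
Lemma~\ref{lem:tame}. This contradicts Lemma~\ref{lem:notproj}.
\end{proof}

The absence of grenades was used only in Lemma~\ref{lem:plain}, to produce the bounds in Step~1. If
such bounds exist whenever $M_{n+1}^\#(x_0)$ does not, then $\WH$ and the prewellordering property for
infinitely many classes $\bP^1_m$ imply $\PD$. We do not know whether they do.

\end{document}
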